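\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\Hc}{\mathcal{H}(\alpha,L)}
\newcommand{\Pc}{\mathcal{P}(\beta,C_Z)}
\newcommand{\Bw}{\mathcal{B}}
\newcommand{\muh}{\widehat\mu_h}
\newcommand{\supn}[1]{\lVert #1\rVert_\infty}
\newcommand{\eucl}[1]{\lVert #1\rVert_2}

\title{A short proof of the optimal rates under the supremum norm for the mean function of functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

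\begin{document}
\maketitle

\begin{abstract}
Berger, Hermann and Holzmann determined the minimax rate in the supremum norm for estimating a H\"older-smooth mean function from noisy observations of random fields on a common multivariate grid. We give a short, self-contained proof of their upper and lower bounds which needs no chaining, covering numbers or Kullback--Leibler divergences. Both stochastic terms in the upper bound are controlled by one maximal inequality, which is proved in a single step by looking at a pair of points where a H\"older quotient is largest. All three terms in the lower bound come from one application of the Cauchy--Schwarz inequality. The bounds hold for finite samples, and the lower bound holds for every product design. The central limit theorem in the supremum norm follows in a few lines, and we also give a brief verification of the assumptions for local polynomial estimators.
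\end{abstract}

\noindent{\itshape Keywords.}\quad functional data, maximal inequality, minimax optimality, supremum norm, synchronous design

\section{Introduction}

Functional data are often recorded by a device which measures each of $n$ curves or images on the same grid, and with error. Averaging over the curves reduces both the measurement error and the variation between curves, but it reveals nothing about the mean function between the grid points. The attainable accuracy therefore depends on the resolution of the grid as well as on $n$.

For $L_2$ loss this dependence was determined by \citet{CY}. Uniform rates under random designs are due to \citet{LH} and \citet{ZW}, and confidence bands under a common design to \citet{Degras}. The minimax problem in the supremum norm was solved by \citet{BHH}. For a mean function of H\"older smoothness $\alpha$ on $[0,1]^d$, and a grid of $P$ points with $\pmin$ points along its coarsest axis, they obtained the rate
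\begin{equation}\label{eq:rate}
 a_{n,p}=\max\big(\pmin^{-\alpha},\ b^{\alpha},\ n^{-1/2}\big),
 \qquad\text{where}\quad b=\Big(\frac{\log(nP)}{nP}\Big)^{\frac1{2\alpha+d}}.
\end{equation}
The last term carries no logarithm, although the sample paths are only H\"older continuous of some positive order, with a square integrable H\"older constant. The analysis has been extended to covariance kernels and to derivatives by \citet{BH24,BH25}. \citet{CH} find the same three regimes for manifold-valued curves with bounded observations.

The upper bound of \citet{BHH} rests on two results which are proved by chaining. Dudley's entropy bound \citep[Corollary 2.2.8]{vdVW} is used for the observation errors, and the maximal inequality for manageable arrays of \citet[Section 7]{Pollard} for the sample paths. Their lower bound combines three testing arguments, one of which invokes a Kullback--Leibler bound for many hypotheses from \citet{Tsybakov}. \citet{WH} have since simplified the proof of the accompanying central limit theorem by letting the smoother act on the average of the paths. They take the central limit theorem for this average in $C[0,1]$ as their input.

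In this paper we prove the minimax theorem without these tools. The main observation is that both stochastic terms are finite sums of H\"older functions. Their H\"older quotients of a smaller order therefore attain a maximum, and only the size of this maximum is in question. At a maximizing pair of points, maximality itself keeps the increment large on a whole neighbourhood of the pair. A large maximum thus makes a certain double integral large, and the expectation of this integral is bounded by Fubini's theorem. This proves Lemma~\ref{lem:max}, which yields the logarithmic factor for the errors, the rate $n^{-1/2}$ for the paths, and tightness for the central limit theorem.

Several ingredients are classical. Controlling increments by an integral of a convex function of difference quotients is the idea of \citet{GRR}, and inequalities like Lemma~\ref{lem:max} follow from their lemma or from Dudley's bound. Our last step is the usual exponential argument for a finite maximum \citep[Section 2.5]{BLM}. Pairs which maximize a H\"older quotient appear in the study of Morrey's inequality \citep{HS,BPS}. The central limit theorem for H\"older paths is due to \citet{JM}, see also \citet{Zinn}. For the lower bound we use a form of the $\chi^2$ method, see \citet[Theorem 2.6]{Tsybakov} and \citet{VJ}, with alternatives of the kind used by \citet{CY} and \citet{BHH}. Our contribution is the one-step proof of the maximal inequality and the resulting short route to \eqref{eq:rate}. We have not seen this one-step argument elsewhere, though it is elementary enough to be known in some form.

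Section~\ref{sec:model} sets out the model and the assumptions, and Section~\ref{sec:rates} states the upper and lower bounds. Section~\ref{sec:clt} treats asymptotic normality and local polynomials, and Section~\ref{sec:disc} comments on the scope of the method. The theorems are proved in Section~\ref{sec:proofs}. The appendix deals with the local polynomial weights.

\subsubsection*{Notation}

Throughout, $T=[0,1]^d$. We write $|x|$ for the maximum norm of $x\in\R^d$, $\eucl{\cdot}$ for the Euclidean norm and $\supn{\cdot}$ for the supremum norm on $T$. The order of a multi-index $r$ is $|r|_1$, and $s\wedge t=\min(s,t)$. Cubes have sides parallel to the axes. The letter $C$ denotes constants which may change from line to line. They depend only on $d$ and on the constants in the assumptions and classes below, and never on $n$, the grid or the bandwidth.

\section{The model, the function classes and linear estimators}\label{sec:model}

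The observations are
\begin{equation}\label{eq:model}
 Y_{i,j}=\mu(x_j)+Z_i(x_j)+\e_{i,j},\qquad i=1,\dots,n,\quad j=1,\dots,P.
\end{equation}
The points $x_1,\dots,x_P\in T$ enumerate a Cartesian product of $d$ subsets of $[0,1]$ with $p_1,\dots,p_d$ elements. We put $p=(p_1,\dots,p_d)$ and $\pmin=\min_k p_k$, so that $P=p_1\cdots p_d$. The $Z_i$ are independent copies of a centered random field $Z$ on $T$.

Let $\alpha,L>0$, and let $m$ be the largest integer strictly below $\alpha$. The class $\Hc$ consists of the $m$ times differentiable functions $f\colon T\to\R$ with
\[
 \max_{|r|_1\le m}\supn{\partial^r f}
 +\max_{|r|_1=m}\,\sup_{x\ne y}\frac{|\partial^r f(x)-\partial^r f(y)|}{|x-y|^{\alpha-m}}\le L .
\]
For $\beta\in(0,1]$ and $C_Z>0$, the class $\Pc$ consists of the centered fields $Z$ for which there is a random variable $M$ such that, almost surely,
\[
 |Z(x)-Z(y)|\le M|x-y|^\beta\quad\text{for all }x,y\in T,
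 \qquad\text{and}\qquad \E M^2+\E Z(0)^2\le C_Z .
\]
Since $|x-y|\le1$ on $T$, allowing all exponents in $[\beta,1]$, as \citet{BHH} do, gives the same class.

\begin{assumption}[Errors]\label{ass:errors}
The $\e_{i,j}$ are centered, mutually independent, and independent of $Z_1,\dots,Z_n$. For some $\tau>0$ they satisfy $\E\exp(t\e_{i,j})\le\exp(\tau^2t^2/2)$ for all $t\in\R$.
\end{assumption}

This is the usual way of writing a uniform bound on the sub-Gaussian norms. Given a bandwidth $h$ and deterministic weights $w_j(x)=w_j(x;h)$, we estimate $\mu$ by
\[
 \muh(x)=\sum_{j=1}^P w_j(x)\,\bar Y_j,\qquad \bar Y_j=\frac1n\sum_{i=1}^nY_{i,j}.
\]
The next two assumptions refer to fixed constants $c,C_1,C_2,C_3>0$ and to a set of bandwidths $\Bw\subset[c/\pmin,1]$.

\begin{assumption}[Weights]\label{ass:weights}
For all $h\in\Bw$, $x,y\in T$ and $j=1,\dots,P$,
\begin{enumerate}[label=(W\arabic*),leftmargin=12mm,itemsep=1pt]
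\item $\sum_l w_l(x)Q(x_l)=Q(x)$ for every polynomial $Q$ of degree at most $m$;
\item $w_j(x)=0$ if $|x_j-x|>h$;
\item $|w_j(x)|\le C_1/(Ph^d)$;
\item $|w_j(x)-w_j(y)|\le C_2\,\big(|x-y|/h\wedge1\big)/(Ph^d)$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Design]\label{ass:design}
For all $h\in\Bw$ and $x\in T$, at most $C_3Ph^d$ design points satisfy $|x_j-x|\le h$.
\end{assumption}

\section{Optimal rates for the mean function}\label{sec:rates}

\subsubsection*{Upper bounds}

Put $\bar\e_j=n^{-1}\sum_i\e_{i,j}$ and $S_n=n^{-1/2}\sum_iZ_i$. The estimation error is $\muh-\mu=I_1+I_2+I_3$, where
\[
 I_1=\sum_jw_j\,\mu(x_j)-\mu,\qquad
 I_2=\sum_jw_j\,\bar\e_j,\qquad
 I_3=\frac1{\sqrt n}\sum_jw_j\,S_n(x_j).
\]
Each of these functions contributes one term to the following bound.

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{ass:errors}--\ref{ass:design} hold. For all $n\ge1$, $h\in\Bw$, $\mu\in\Hc$ and $Z\in\Pc$,
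\begin{equation}\label{eq:upper}
 \E\supn{\muh-\mu}\le C\max\Big(h^\alpha,\ \Big(\frac{\log(1/h)}{nPh^d}\Big)^{1/2},\ n^{-1/2}\Big).
\end{equation}
If moreover $nP\ge3$ and $h^\star\le h\le2h^\star$, where $h^\star=\max(c/\pmin,\,b)$, then
\begin{equation}\label{eq:upperrate}
 \E\supn{\muh-\mu}\le C\,a_{n,p}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proofupper}.

\subsubsection*{Lower bounds}

\begin{theorem}\label{thm:lower}
Let the errors in \eqref{eq:model} be i.i.d.\ $\mathcal N(0,\sigma^2)$ with $\sigma>0$, and independent of the $Z_i$. There are a field $Z\in\Pc$ and a constant $c_0=c_0(d,\alpha,L,\sigma,C_Z)>0$ such that, for every $n\ge1$, every product design and every estimator $\widehat\mu$,
\[
 \sup_{\mu\in\Hc}\E_{\mu,Z}\supn{\widehat\mu-\mu}\ge c_0\,a_{n,p}.
\]
\end{theorem}

The proof is in Section~\ref{sec:prooflower}.

\subsubsection*{Discussion}

\begin{remark}[Relation to the original statements]
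Theorems \ref{thm:upper} and \ref{thm:lower} contain Theorems 1 and 2 of \citet{BHH}. Their range of bandwidths is $\Bw=(c/\pmin,h_0]$, where $h_0\le1$ is implicit in the term $\sqrt{\log(1/h)}$. Their $h^\star$ can equal the left endpoint of this range. Our formulation covers $h=h^\star$ whenever the assumptions hold at that bandwidth, and $h=2h^\star$ otherwise. The lower bound is stated there as a limit inferior, and for designs generated by Lipschitz densities. Neither restriction is needed.
\end{remark}

\section{Asymptotic normality and local polynomials}\label{sec:clt}

\subsubsection*{Asymptotic normality}

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{ass:errors}--\ref{ass:design} hold, and fix $\mu\in\Hc$ and $Z\in\Pc$. Let the design and $h\in\Bw$ depend on $n$ in such a way that
\begin{equation}\label{eq:cltcond}
 nh^{2\alpha}\to0\qquad\text{and}\qquad\frac{\log(1/h)}{Ph^d}\to0 .
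\end{equation}
Then $\sqrt n\,(\muh-\mu)$ converges in distribution in $C(T)$ to a centered Gaussian process with the same covariance kernel as $Z$.
\end{theorem}

\begin{remark}
Theorem 3 of \citet{BHH} concerns bandwidths between constant multiples of $(\log\pmin)^{\delta/d}/\pmin$ and $n^{-1/(2\alpha)}(\log\pmin)^{-\delta}$, with $\delta>1$ and $\pmin\to\infty$. For these, the two quantities in \eqref{eq:cltcond} are at most of order $(\log\pmin)^{-2\alpha\delta}$ and $(\log\pmin)^{1-\delta}$, so Theorem~\ref{thm:clt} applies. Assumption~\ref{ass:design} is not listed in their statement, but their proof uses it.
\end{remark}

\subsubsection*{Local polynomial estimators}

It remains to exhibit weights which satisfy Assumption~\ref{ass:weights}.

\begin{assumption}[Design densities]\label{ass:density}
There are densities $f_1,\dots,f_d$ on $[0,1]$ with $0<f_{\min}\le f_k\le f_{\max}<\infty$ such that the grid points on the $k$th axis are the $(l-1/2)/p_k$-quantiles of $f_k$, $l=1,\dots,p_k$.
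\end{assumption}

Let $K\ge0$ be a Lipschitz function on $\R^d$ which vanishes outside $[-1,1]^d$ and satisfies $K\ge K_{\min}>0$ on $[-\Delta,\Delta]^d$ for some $\Delta>0$. Let $U(u)$ be the vector of the monomials in $u\in\R^d$ of degree at most $m$, and put $u_j=(x_j-x)/h$. The local polynomial estimator of order $m$ at $x$ is $\widehat\vartheta^\top U(0)$, where $\widehat\vartheta$ minimizes $\sum_j\big(\bar Y_j-\vartheta^\top U(u_j)\big)^2K(u_j)$.

\begin{lemma}\label{lem:locpol}
Under Assumption~\ref{ass:density} there are constants $c,C_1,C_2,C_3$ such that, for $h\in\Bw=[c/\pmin,1]$, the local polynomial estimator is uniquely defined and linear, and Assumptions \ref{ass:weights} and \ref{ass:design} hold.
\end{lemma}

This is Lemma 1 of \citet{BHH}, without their Lipschitz condition on the densities. A proof is given in the appendix. Together with Theorems \ref{thm:upper} and \ref{thm:lower}, it shows that $a_{n,p}$ is the minimax rate under Assumption~\ref{ass:density}, and that local polynomials attain it.

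\section{Discussion}\label{sec:disc}

General maximal inequalities pass through a sequence of scales because they must also establish that the process is bounded or continuous. In model \eqref{eq:model} this is known beforehand, and it suffices to look at the one scale at which the H\"older quotient is largest. The price is a loss in the H\"older exponent, from $\beta$ to $\beta/2$ in our version. This loss does not affect the supremum norm or tightness, but the argument as given does not identify the sharp modulus of continuity. It also uses sub-Gaussian errors, so we do not cover the supplementary result of \citet{BHH} for errors with finitely many moments.

\section{Proofs}\label{sec:proofs}

\subsection{A maximal inequality}

For $h,\beta\in(0,1]$ and $f\colon T\to\R$ let
\[
 \rho(x,y)=\Big(\frac{|x-y|}{h}\wedge1\Big)^{\beta/2},
 \qquad
 [f]_\rho=\sup_{x\neq y}\frac{|f(x)-f(y)|}{\rho(x,y)} .
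\]
Then $\rho$ is a metric bounded by $1$, and hence
\begin{equation}\label{eq:supfromsemi}
 \supn f\le|f(0)|+[f]_\rho .
\end{equation}

\begin{lemma}\label{lem:max}
Let $\xi_1,\dots,\xi_N$ be independent with $\E e^{t\xi_l}\le e^{t^2/2}$ for all $t\in\R$. Let $g\colon T\to\R^N$ satisfy $\eucl{g(x)-g(y)}\le A\,\rho(x,y)^2$ for all $x,y\in T$. Then $X=\sum_l\xi_lg_l$ satisfies
\[
 \E[X]_\rho\le10\,A\sqrt{\ell},\qquad\text{where}\quad\ell=d\,\big(\log(1/h)+3/\beta\big).
\]
\end{lemma}

\begin{proof}
We may assume $A=1$. For $\lambda>0$ put
\[
 D(u,v)=\frac{X(u)-X(v)}{\rho(u,v)^2}\quad(u\ne v),\qquad
 J=\int_T\int_Te^{\lambda D(u,v)}\,\dd u\,\dd v .
\]
Each $D(u,v)$ is a linear combination of the $\xi_l$ whose coefficient vector has Euclidean norm at most $1$. Hence $|D|\le\eucl\xi$, and $\E J\le e^{\lambda^2/2}$ by Fubini's theorem. Since $D(u,v)=-D(v,u)$, we also have $J=\iint\cosh(\lambda D)\ge1$.

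Now fix $\xi$, write $H=[X]_\rho$, and suppose that $H>0$. The quotient $\rho D$, set to zero on the diagonal, is continuous on $T\times T$ because $D$ is bounded. It therefore attains its maximum $H$ at some pair $(x,y)$. Let $r=\rho(x,y)\in(0,1]$. If $\rho(u,x)\le r/4$ and $\rho(v,y)\le r/4$, then the definition of $H$ and the triangle inequality give
\[
 X(u)-X(v)\ge Hr-2\cdot\frac{Hr}4=\frac{Hr}2,\qquad
 0<\rho(u,v)\le\frac{3r}2,
 \qquad\text{so that}\quad D(u,v)\ge\frac H{5r}.
\]
The two balls in which $u$ and $v$ range each contain a subcube of $T$ with side $h(r/4)^{2/\beta}$. Consequently
\[
 J\ge h^{2d}\,(r/4)^{4d/\beta}\,e^{\lambda H/(5r)} .
\]
Take logarithms and multiply by $r$. As $r\le1$, $\log J\ge0$ and $r\log(4/r)\le\log4<3/2$, we obtain
\[
 \frac{\lambda H}5\le r\log J+2d\,r\log\frac1h+\frac{4d}\beta\,r\log\frac4r\le\log J+2\ell .
\]
The inequality between the outer terms also holds if $H=0$. Finally $\E\log J\le\log\E J\le\lambda^2/2$, so $\E H\le5(\lambda/2+2\ell/\lambda)$. Choose $\lambda=2\sqrt\ell$.
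\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} (upper bound)}\label{sec:proofupper}

Write $w=(w_1,\dots,w_P)$. By (W2) and Assumption~\ref{ass:design}, the vector $w(x)$ has at most $C_3Ph^d$ nonzero entries. Thus (W3) and (W4) give
\begin{equation}\label{eq:w}
 \sum_j|w_j(x)|\le C,\qquad
 \eucl{w(x)}\le\frac C{\sqrt{Ph^d}},\qquad
 \eucl{w(x)-w(y)}\le\frac C{\sqrt{Ph^d}}\Big(\frac{|x-y|}h\wedge1\Big).
\end{equation}

\emph{The bias.} Let $Q$ be the Taylor polynomial of $\mu$ of degree $m$ at $x$, so that $|\mu(y)-Q(y)|\le C|y-x|^\alpha$ on $T$. By (W1) we have $I_1(x)=\sum_jw_j(x)\,(\mu-Q)(x_j)$. Hence (W2) and \eqref{eq:w} yield
\begin{equation}\label{eq:I1}
 \supn{I_1}\le Ch^\alpha .
\end{equation}

\emph{The errors.} Apply Lemma~\ref{lem:max} with exponent $1$, with $\xi_j=\sqrt n\,\bar\e_j/\tau$ and with $g=\tau w/\sqrt n$, so that $X=I_2$. By \eqref{eq:w} we can take $A=C(nPh^d)^{-1/2}$. Since $\E\xi_j^2\le1$, also $\E|I_2(0)|\le\eucl{g(0)}\le C(nPh^d)^{-1/2}$. With \eqref{eq:supfromsemi} this gives
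\begin{equation}\label{eq:I2}
 \E\supn{I_2}\le C\Big(\frac{1+\log(1/h)}{nPh^d}\Big)^{1/2}.
\end{equation}

\emph{The paths.} Here we use Lemma~\ref{lem:max} with scale $1$, that is, with $\rho(x,y)=|x-y|^{\beta/2}$. Let $Z_i'$ be independent copies of the $Z_i$, and let $\xi_i$ be independent random signs, for which $\E e^{t\xi_i}=\cosh t\le e^{t^2/2}$. Jensen's inequality and the symmetry of $Z_i-Z_i'$ show that
\[
 \E\Big[\sum_iZ_i\Big]_\rho
 \le\E\Big[\sum_i(Z_i-Z_i')\Big]_\rho
 =\E\Big[\sum_i\xi_i(Z_i-Z_i')\Big]_\rho
 \le2\,\E\Big[\sum_i\xi_iZ_i\Big]_\rho .
\]
Conditionally on the paths, the lemma applies to $g=n^{-1/2}(Z_1,\dots,Z_n)$ with $A^2=n^{-1}\sum_iM_i^2$, where $M_i$ is the H\"older constant of $Z_i$. Both $\E A$ and $\E|S_n(0)|$ are at most $\sqrt{C_Z}$. Therefore
\begin{equation}\label{eq:Sn}
 \E\big(|S_n(0)|+[S_n]_\rho\big)\le\sqrt{C_Z}\,\big(1+20\sqrt{3d/\beta}\,\big).
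\end{equation}
By \eqref{eq:w} and \eqref{eq:supfromsemi}, it follows that $\E\supn{I_3}\le Cn^{-1/2}\,\E\supn{S_n}\le Cn^{-1/2}$.

\emph{Conclusion.} Since $Ph^d\ge(\pmin h)^d\ge c^d$, the summand $1$ in \eqref{eq:I2} contributes at most $Cn^{-1/2}$. Adding the three bounds proves \eqref{eq:upper}. If $nP\ge3$ and $h^\star\le h\le2h^\star$, then $h\ge b\ge1/(nP)$, and so
\[
 \frac{\log(1/h)}{nPh^d}\le\frac{\log(nP)}{nP\,b^d}=b^{2\alpha},
 \qquad h^\alpha\le C\max(\pmin^{-\alpha},b^\alpha).
\]
This proves \eqref{eq:upperrate}.\qed

\subsection{Proof of Theorem \ref{thm:lower} (lower bound)}\label{sec:prooflower}

Let $Z$ be constant in $x$, with an $\mathcal N(0,v)$ value, where $v=C_Z/2$. Then $Z\in\Pc$. If $\mu=f$, the $n$ rows of the data are independent normal vectors with mean $\mathbf f=(f(x_j))_j$ and covariance matrix $\Sigma=\sigma^2I+v\mathbf 1\mathbf 1^\top$. Let $\Lambda_f$ be the likelihood ratio of $\mu=f$ against $\mu=0$, and put $q(f)=n\,\mathbf f^\top\Sigma^{-1}\mathbf f$. Under $\mu=0$, the variable $\log\Lambda_f$ is normal with mean $-q(f)/2$ and variance $q(f)$. Thus $\E_0\Lambda_f^2=e^{q(f)}$. Since $\Sigma\ge\sigma^2I$ and $\Sigma\mathbf 1=(\sigma^2+vP)\mathbf 1$,
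\begin{equation}\label{eq:q}
 q(f)\le\frac n{\sigma^2}\sum_jf(x_j)^2,
 \qquad\text{and}\qquad q(f)\le\frac{na^2}v\quad\text{if }f\equiv a .
\end{equation}

\begin{lemma}\label{lem:test}
Let $R\ge2$, and let $f_1,\dots,f_R$ satisfy $q(f_k)\le\frac12\log R$ and $\supn{f_k-f_l}\ge a$ for $k\ne l$. Then every estimator has $\max_k\E_{f_k}\supn{\widehat\mu-f_k}\ge a/13$.
\end{lemma}

\begin{proof}
The events $E_k=\{\supn{\widehat\mu-f_k}<a/2\}$ are disjoint. By the Cauchy--Schwarz inequality,
\[
 \sum_k\Prob_{f_k}(E_k)=\sum_k\E_0\big(\Lambda_{f_k}1_{E_k}\big)
 \le\Big(\sum_k\E_0\Lambda_{f_k}^2\Big)^{1/2}\Big(\sum_k\Prob_0(E_k)\Big)^{1/2}\le R^{3/4}.
\]
So some $k$ has $\Prob_{f_k}(E_k)\le2^{-1/4}$, and the risk at this $f_k$ is at least $(1-2^{-1/4})\,a/2\ge a/13$.
\end{proof}

Fix a smooth $\varphi\colon\R\to[0,1]$ which vanishes outside $(0,1)$ and has $\varphi(1/2)=1$. For an integer $N\ge1$, a set $\mathcal K\subset\{1,\dots,d\}$ and $l_k\in\{0,\dots,N-1\}$, consider the bump
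\[
 \psi(x)=\kappa\,N^{-\alpha}\prod_{k\in\mathcal K}\varphi(Nx_k-l_k)
\]
of height $\kappa N^{-\alpha}$. Here, and only here, $x_k$ denotes the $k$th coordinate of $x$. By the chain rule, the derivatives of $\psi$ of order $s\le m$ are bounded by $C\kappa N^{s-\alpha}$, and the H\"older quotients of those of order $m$ are bounded by $C\kappa$. We can therefore fix $\kappa\in(0,L]$, independently of $n$, $N$ and the design, such that all $\pm\psi$ belong to $\Hc$ and
\[
 \kappa^2\le\frac{v\log2}2,\qquad\kappa^2\le\frac{d\,\sigma^2}{8(2\alpha+d)} .
\]
We apply Lemma~\ref{lem:test} once for each term of $a_{n,p}$.

\emph{The term $n^{-1/2}$.} Take the two constants $\pm\kappa n^{-1/2}$. By \eqref{eq:q} they have $q\le\kappa^2/v\le\frac12\log2$.

\emph{The term $\pmin^{-\alpha}$.} Let $N=\pmin+1$, and let $\mathcal K$ consist of one axis with $\pmin$ grid points. One of the $N$ intervals $(l/N,(l+1)/N)$ contains none of these points. The corresponding two functions $\pm\psi$ vanish on the design, so $q=0$. Their height is at least $\kappa(2\pmin)^{-\alpha}$.

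\emph{The term $b^\alpha$.} We may assume $nP\ge2$, since otherwise $b=0$. Let $N=\lceil1/b\rceil$ and $\mathcal K=\{1,\dots,d\}$. From $\log t\le\sqrt t$ we get $1/b\ge(nP)^{1/(4\alpha+2d)}>1$, and hence
\[
 2\le N\le2/b,\qquad\log(nP)\le(4\alpha+2d)\log N .
\]
The $N^d$ bumps are positive only on disjoint open cubes, and at least half of these cubes contain at most $2P/N^d$ design points each. Take $\pm\psi$ for every such cube. This gives $R\ge N^d$ functions at mutual distance at least $\kappa N^{-\alpha}\ge\kappa(b/2)^\alpha$. By \eqref{eq:q}, each of them satisfies
\[
 q\le\frac{2\kappa^2}{\sigma^2}\,\frac{nP}{N^{2\alpha+d}}
 \le\frac{2\kappa^2}{\sigma^2}\log(nP)\le\frac d2\log N\le\frac12\log R .
\]
The three cases prove the theorem with $c_0=2^{-\alpha}\kappa/13$.\qed

\subsection{Proof of Theorem \ref{thm:clt} (asymptotic normality)}

Like \citet{WH}, we compare the estimator with $S_n$. Let $\rho(x,y)=|x-y|^{\beta/2}$. By (W1), (W2) and \eqref{eq:w},
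\[
 \big|\sqrt n\,I_3(x)-S_n(x)\big|=\Big|\sum_jw_j(x)\big(S_n(x_j)-S_n(x)\big)\Big|\le Ch^{\beta/2}[S_n]_\rho .
\]
Together with \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:Sn} this gives
\[
 \E\supn{\sqrt n\,(\muh-\mu)-S_n}
 \le C\Big(\sqrt n\,h^\alpha+\Big(\frac{1+\log(1/h)}{Ph^d}\Big)^{1/2}+h^{\beta/2}\Big),
\]
which tends to zero by \eqref{eq:cltcond}. The sets $\{f:|f(0)|+[f]_\rho\le t\}$ are compact in $C(T)$ by the Arzel\`a--Ascoli theorem. Hence \eqref{eq:Sn} and Markov's inequality show that $(S_n)$ is tight. Its finite-dimensional distributions converge by the multivariate central limit theorem, and the claim follows.\qed

\appendix

\section{Proof of Lemma \ref{lem:locpol}}

\emph{Counting design points.} The number of grid points of the $k$th axis in a closed interval $I\subset[0,1]$ differs from $p_k\int_If_k$ by at most $1$. So Assumption~\ref{ass:design} holds for $h\ge1/\pmin$ with $C_3=(2f_{\max}+1)^d$. Also, every subcube of $T$ with side $t\ge2/(f_{\min}\pmin)$ contains at least $(f_{\min}t/2)^dP$ design points.

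\emph{The normal equations.} Their matrix is
\[
 G(x)=\frac1{Ph^d}\sum_jK(u_j)\,U(u_j)U(u_j)^\top .
\]
We show that its eigenvalues are bounded away from zero. Let $\theta$ range over the unit vectors and $V$ over the closed cubes of side $\Delta$ in $[-\Delta,\Delta]^d$. A nonzero polynomial cannot vanish on a cube, so by compactness $\max_V|\theta^\top U|\ge2\gamma$ for some $\gamma>0$ and all $\theta$ and $V$. The polynomials $\theta^\top U$ have a common Lipschitz constant on $[-\Delta,\Delta]^d$. Hence there is an $s\in(0,\Delta]$ such that, for all $\theta$ and $V$, we have $|\theta^\top U|\ge\gamma$ on some subcube of $V$ with side $s$.

Note that $\Delta\le1$ and $f_{\min}\le1$, so $c=2/(f_{\min}s)$ is at least $1$. Given $x\in T$ and $h\in[c/\pmin,1]$, choose a subcube of $T$ with side $\Delta h$ which contains $x$. It has the form $x+hV$ with $V$ as above. By the counting bound with $t=sh$, at least $(f_{\min}sh/2)^dP$ indices $j$ satisfy $u_j\in V$ and $|\theta^\top U(u_j)|\ge\gamma$. Therefore
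\[
 \theta^\top G(x)\,\theta\ge K_{\min}\,\gamma^2\,(f_{\min}s/2)^d .
\]

\emph{The weights.} It follows that $G(x)^{-1}$ exists and is uniformly bounded, and that the estimator is linear with
\[
 w_j(x)=\frac1{Ph^d}\,U(0)^\top G(x)^{-1}U(u_j)K(u_j).
\]
Then $\sum_jw_j(x)U(u_j)^\top=U(0)^\top$, which is (W1). The maps $KU$ and $KUU^\top$ vanish outside $[-1,1]^d$ and are bounded and Lipschitz on $\R^d$. This gives (W2) and (W3). It also shows that $(KU)(u_j)$ and $(KUU^\top)(u_j)$ change by at most $C\eta$ when $x$ is replaced by $y$, where $\eta=|x-y|/h\wedge1$. At most $2C_3Ph^d$ indices contribute to $G(x)-G(y)$, so this matrix has norm at most $C\eta$. The same then holds for
\[
 G(x)^{-1}-G(y)^{-1}=G(x)^{-1}\big(G(y)-G(x)\big)G(y)^{-1},
\]
and (W4) follows.\qed

\end{document}
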